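\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
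\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\title{Area law for lattice Yang--Mills, uniformly in $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the area law of Cao, Nissim and Sheffield for lattice Yang--Mills theory with gauge group $\U(N)$, $\SU(N)$ or $\SO(2N)$ in three ways. The range of 't~Hooft couplings grows by a factor $5/4$ in every dimension $d\geq 3$, and by any factor below $3\sqrt3$ in high dimension. The constants no longer depend on $N$. Rectangles may be replaced by planar loops on the whole of the previous range, and by arbitrary loops on half of it. The last statement comes from a maximum principle on the complexified group, which also shows that the strong coupling series for $\SU(N)$ and $\SO(2N)$ converge in a disc independent of $N$ and of the volume.
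\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shen, Zhu and Zhu \cite{SZZ23} showed that the Ricci curvature of $\SU(N)$ and $\SO(N)$ controls lattice Yang--Mills theory on an interval of 't~Hooft couplings which does not shrink with $N$. Cao, Nissim and Sheffield \cite{CNS25b} combined this with a criterion of Durhuus and Fr\"ohlich \cite{DF80} to obtain Wilson's area law \cite{Wil74} below an explicit threshold $\beta^*_G$. Their theorem concerns rectangles, and its decay rate deteriorates as $N\to\infty$. They draw attention to the second point in the introduction of \cite{CNS25a}. That paper has an $N$-independent rate for $\U(N)$, but only for $\beta\leq c_d/N$ in the normalization used below, and with an $N$-dependent perimeter factor.

Here we go past $\beta_G^*$, remove the dependence on $N$, and treat loops of any shape. There are two arguments. The first keeps the derivative term in Bochner's formula, which the Bakry--\'Emery criterion discards, and uses it to integrate the Hessian of the action by parts in neighboring edges. This raises the threshold. The second lets $\beta$ be complex. On the complexified group, Ricci curvature acts as a restoring force towards the compact group, and it does so in operator norm. Wilson loop expectations are therefore bounded analytic functions on a domain independent of $N$. They vanish at $\beta=0$ to order at least the area, so the Schwarz lemma gives area law.

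\begin{remark}
For general loops, area law was known at finite $N$ in the range $\beta\leq c_d/N^2$ of the cluster expansion \cite{OS78,Sei82}. It was also known at $N=\infty$ for small $\beta$ \cite{Cha19,Jaf16}; see \cite{Lem26} for the heat kernel action. Nissim \cite{Nis25} proved a mass gap for $\U(N)$ in the 't~Hooft regime. For $\U(N)$ in $d=3$, the recent preprint \cite{Tom26} gives area law for rectangles at every $\beta$, with $N$-dependent constants, so in that case our contribution is the uniformity and the class of loops. Likewise, for a particular small group such as $\SU(2)$, special methods may reach larger $\beta$ than ours. Our concern is with bounds valid for all $N$.
\end{remark}

We use the normalization of \cite{CNS25b}. Throughout, $G$ is $\U(N)$ or $\SU(N)$ with $N\geq2$, or $\SO(N)$ with $N\geq4$ even. Let $\Lambda=(\Z/L\Z)^d$ with $d\geq 2$ and $L\geq4$, and let $E_\Lambda^+$ and $\mathcal P_\Lambda^+$ be its positively oriented edges and plaquettes. For $\beta\geq0$, we write $\langle\cdot\rangle_\beta$ for expectation under the probability measure on $G^{E_\Lambda^+}$ proportional to $e^{\beta S(Q)}dQ$, where $dQ$ is product Haar measure and
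\begin{equation}\label{eq:action}
S(Q):=N\sum_{p\in\mathcal P_\Lambda^+}\Re\Tr Q_p=\frac N2\sum_{p\in\mathcal P_\Lambda^+}\Tr\big(Q_p+Q_p^{-1}\big).
\end{equation}

\begin{definition}[Loops and areas]\label{def:area}
For a loop $\ell=e_1\cdots e_j$, put $|\ell|:=j$, $Q_\ell:=Q_{e_1}\cdots Q_{e_j}$ and $W_\ell:=\tr Q_\ell$, where $Q_{e^{-1}}=Q_e^{-1}$ and $\tr=\frac1N\Tr$. Call $\ell$ \emph{simple} if it uses no unoriented edge twice.

Let $n:=N$ for $\U(N)$ and $\SU(N)$, and $n:=2$ for $\SO(N)$. For $F\subseteq E_\Lambda^+$, let $\area_F(\ell)$ be the least number of plaquettes in the support of a $\Z/n\Z$-valued $2$-chain whose boundary agrees with $\ell$ modulo $n$ on every edge of $F$ (it is $\infty$ if there is no such chain). We write $\area(\ell)$ when $F=E_\Lambda^+$, and $\area_i(\ell)$ when $F$ is the set of edges in the $i$-th direction.
\end{definition}

Thus $\area(\ell)$ is the minimal area of a spanning surface modulo $n$. Consider a self-avoiding loop which fits in a square of side $L/2$ in a coordinate plane containing the $i$-th direction. Then both $\area(\ell)$ and $\area_i(\ell)$ equal the enclosed area (Lemma~\ref{lem:planar}).

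\begin{definition}
The thresholds of \cite{CNS25b} are
\[
\beta^*_{\SU(N)}=\beta^*_{\U(N)}:=\frac1{8(d-1)},\qquad \beta^*_{\SO(N)}:=\frac{N-2}{16N(d-1)}.
\]
\end{definition}

The main theorem of \cite{CNS25b} says that for $\beta<\beta_G^*$, rectangles with sides at most $L/2$ satisfy $|\langle W_\ell\rangle_\beta|\leq Ce^{-c\area(\ell)}$, with $C,c$ depending on $\beta,d,N$. In the following results, no constant depends on $G$, $N$ or $L$.

\begin{theorem}[Area law beyond $\beta_G^*$]\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(i)] $s=5/4$ and $d\geq3$, or
\item[(ii)] $0<s<3\sqrt3$ and $d\geq d_0(s)$, for a suitable $d_0(s)$ depending only on $s$.
\end{enumerate}
Then there is $c=c(s,d)>0$ such that for all $\beta\leq s\beta_G^*$ and all rectangular loops $\ell$ with sides at most $L/2$,
\[
|\langle W_\ell\rangle_\beta|\leq\exp(-c\area(\ell)).
\]
\end{theorem}

\begin{theorem}[Area law for arbitrary loops]\label{thm:loops}
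For each $s\in(0,1)$ there is $c=c(s)>0$ such that for all $d\geq2$, all loops $\ell$ and all directions $i$,
\begin{align}
|\langle W_\ell\rangle_\beta|&\leq 2^{|\ell|}\exp(-c\area_i(\ell))&&\text{if }\beta\leq s\beta_G^*,\label{eq:loops1}\\
|\langle W_\ell\rangle_\beta|&\leq 2^{|\ell|}\exp(-c\area(\ell))&&\text{if }\beta\leq s\beta_G^*/2.\label{eq:loops2}
\end{align}
If $\ell$ is simple, both bounds hold without the factor $2^{|\ell|}$ once $c$ is replaced by $c/(6d)$. Moreover, there is an absolute constant $C$ such that for simple $\ell$,
\begin{equation}\label{eq:loops3}
|\langle W_\ell\rangle_\beta|\leq \big(C(d-1)\beta\big)^{\area(\ell)}.
\end{equation}
\end{theorem}

\begin{theorem}[Convergence of the strong coupling series]\label{thm:disc}
There is an absolute constant $c_0>0$ such that the following holds for $G=\SU(N)$ and $G=\SO(N)$. In the complex disc $|z|<c_0/(d-1)$, the partition function $\int e^{zS}dQ$ has no zeros, and $|\langle W_\ell\rangle_z|\leq2^{|\ell|}$ for every loop $\ell$.
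\end{theorem}

\begin{remark}
The bound \eqref{eq:loops1} alone contains the theorem of \cite{CNS25b}. For $\SU(N)$ in $d=4$, Theorem~\ref{thm:main} moves the threshold from $1/24$ to $5/96$. We do not compute $d_0$, and we have no reason to think that $5/4$ or $3\sqrt3$ is optimal. In high dimension, however, non-rigorous mean field theory predicts a phase transition at $\beta$ of order $1/d$ \cite{DZ83}, so there only the constant is expected to be improvable.
\end{remark}

\begin{remark}[Sources of the ideas]
Cutting the loop into slabs is due to \cite{DF80}, and thicker slabs appear in \cite{Cha21}. The reduction from $\U(N)$ to $\SU(N)$ by conditioning is from \cite{CNS25b}. Our covariance bound uses the Helffer--Sj\"ostrand representation \cite{HS94} with Combes--Thomas weights \cite{CT73}. Integrated versions of the Bakry--\'Emery criterion are familiar for spin systems \cite{Led01}. The cubic recursion in Lemma~\ref{lem:drift} is a rigorous counterpart of the mean field equation \cite{DZ83}. Deducing area law from analyticity goes back to \cite{OS78,Sei82}.

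The operator in Section~\ref{sec:analytic} generates the complex Langevin dynamics of Parisi and Klauder \cite{Par83}. Confining this dynamics to a strip is a known way to justify it \cite{AGS13}, although for gauge theories the usual one-sided noise does not achieve this \cite{CDK21}. Lemma~\ref{lem:curv} amounts to using a two-sided noise, and was suggested by the coupling of Brownian motions by parallel transport. A different maximum principle for complex measures is in \cite{SW99}.
\end{remark}

Section~\ref{sec:gap-implies} reduces Theorem~\ref{thm:main} to a spectral gap on slabs, which is proved in Section~\ref{sec:gap}. Section~\ref{sec:analytic-implies} reduces Theorem~\ref{thm:loops} to a bound at complex coupling. This bound, which includes Theorem~\ref{thm:disc}, is proved in Section~\ref{sec:analytic}.

\section{Slab Mass Gap Implies Area Law}\label{sec:gap-implies}

We begin with the conditioned models used in both halves of the paper, and then prove a version of the criterion of \cite{DF80} which loses no powers of $N$.

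\begin{notation}
Let $K:=\SU(N)$ if $G$ is $\U(N)$ or $\SU(N)$, and $K:=\SO(N)$ otherwise. Note that $e^{2\pi i/n}I\in K$. For matrices, put $\langle X,Y\rangle:=\Re\Tr(X^*Y)$, $|X|^2:=\langle X,X\rangle$ and $X^\circ:=X-(\tr X)I$. Let $(T_a)$ be an orthonormal basis of the Lie algebra $\kk$ of $K$. We use the standard identities
\[
\sum_aT_a^2=-\lambda I,\qquad \sum_a[T_a,[T_a,X]]=-4\rho X\quad(X\in\kk).
\]
Here $(\lambda,\rho)=(N-\frac1N,\frac N2)$ for $\SU(N)$ and $(\lambda,\rho)=(\frac{N-1}2,\frac{N-2}4)$ for $\SO(N)$, and $\rho$ is the Ricci curvature of $K$. In all cases $\frac13\leq\rho/\lambda\leq\frac23$ and $\lambda\leq N\leq8\rho$.

Each edge lies in $D:=2(d-1)$ plaquettes, and two distinct edges share at most one plaquette. Since $\beta_G^*=\rho/(2ND)$, the parameter
\[
\kappa:=\frac{\beta}{2\beta_G^*}\qquad\text{satisfies}\qquad N\beta=\frac{\kappa\rho}{D}.
\]
\end{notation}

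\begin{definition}\label{def:model}
Fix a set $F\subseteq E_\Lambda^+$ of \emph{free} edges and a configuration $\omega\in G^{E_\Lambda^+}$. Let $M\cong K^F$ be the set of configurations $Q$ with $Q_e\in\omega_eK$ for $e\in F$ and $Q_e=\omega_e$ for $e\notin F$. Let $\mu_{F,\omega}$ be the probability measure on $M$ proportional to $e^{\beta S}dQ$, where $dQ$ now denotes the image of Haar measure on $K^F$.
\end{definition}

This is the Yang--Mills measure conditioned on the edges outside $F$ and on the determinants of the edges in $F$. Hence $\langle W_\ell\rangle_\beta$ is an average over $\omega$ of $\E W_\ell$, where $\E$ is expectation under $\mu_{F,\omega}$.

For $e\in F$, let $\nabla_{e,a}$ be the derivative along $t\mapsto Q_ee^{tT_a}$, and put $\nabla_ef:=\sum_a(\nabla_{e,a}f)T_a$ for scalar $f$. For $p\ni e$, let $Q_{p,e}$ be the holonomy around $p$, based and oriented so that its last factor is $Q_e$. Since $\sum_a\Tr(YT_a)T_a=-Y^\circ$ for $Y$ in the complex span of $\kk$ and $I$, we have
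\begin{equation}\label{eq:grad}
\nabla_eS=-\frac N2\sum_{p\ni e}\big(Q_{p,e}-Q_{p,e}^{-1}\big)^\circ .
\end{equation}
Define the normalized drift $\Xi_e:=\beta\lambda^{-1}\nabla_eS\in\kk$. There are constant unitaries $V_j$, signs $\epsilon_j$ and real numbers $c_j$ such that
\begin{equation}\label{eq:Xi}
\Xi_e=\frac\kappa D\sum_{p\ni e}\sum_jc_jV_jQ_{p,e}^{\epsilon_j}V_j^{-1},\qquad\sum_j|c_j|\leq1 .
\end{equation}
For $\SO(N)$, this holds because $Q_{p,e}-Q_{p,e}^{-1}$ is already traceless and $\rho\leq\lambda$. For $\SU(N)$, use $Y^\circ=N^{-2}\sum_V(Y-VYV^{-1})$, where $V$ runs over the $N^2-1$ nontrivial clock-and-shift matrices. The absolute values of the coefficients in this identity add up to $2(1-N^{-2})=\lambda/\rho$, which gives \eqref{eq:Xi}. In particular, $\|\Xi_e\|_\op\leq\kappa$.

For a smooth function $v$ on $M$ with values in the $N\times N$ matrices, put
\[
\|v\|^2:=\E|v|^2,\qquad\delta_e(v)^2:=\lambda^{-1}\sum_a\|\nabla_{e,a}v\|^2 .
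\]
The next lemma lets us replace the unitary $Q_e$ by a strict contraction.

\begin{lemma}\label{lem:ibp}
For $e\in F$ and $t\in[0,1]$, let $Q_e^{(t)}:=Q_e((1-t)I+t\Xi_e)$. For smooth matrix-valued $u,v$,
\begin{gather}
\big|\E\langle u,(Q_e-Q_e^{(t)})v\rangle\big|\leq t\big(\delta_e(u)\|v\|+\|u\|\delta_e(v)\big),\label{eq:ibp}\\
|((1-t)I\pm t\Xi_e)v|^2=(1-t)^2|v|^2+t^2|\Xi_ev|^2.\label{eq:pyth}
\end{gather}
\end{lemma}

\begin{proof}
Integration by parts gives $\sum_a\E\big[(\nabla_{e,a}+\beta\nabla_{e,a}S)\langle u,Q_eT_av\rangle\big]=0$, that is,
\[
\lambda\,\E\langle u,Q_e(I-\Xi_e)v\rangle=\sum_a\E\big[\langle\nabla_{e,a}u,Q_eT_av\rangle+\langle u,Q_eT_a\nabla_{e,a}v\rangle\big].
\]
Now \eqref{eq:ibp} follows from Cauchy--Schwarz and $\sum_a|T_aY|^2=\lambda|Y|^2$. The identity \eqref{eq:pyth} holds because $\Xi_e$ is skew-Hermitian.
\end{proof}

We will repeatedly use that
\begin{equation}\label{eq:psi}
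\sqrt{(1-t)^2+t^2x^2}=\psi(x):=\frac{x}{\sqrt{1+x^2}}\qquad\text{when } t=\frac1{1+x^2}.
\end{equation}
A first consequence is an $N$-independent form of the perimeter law of \cite{SY82}.

\begin{cor}\label{cor:perimeter}
If $\ell$ is simple, then $|\langle W_\ell\rangle_\beta|\leq\psi(\kappa)^{|\ell|/(3D+1)}$.
\end{cor}

\begin{proof}
Choose greedily a set $F$ of at least $|\ell|/(3D+1)$ edges of $\ell$, no two in a common plaquette. They are independent under $\mu_{F,\omega}$. Lemma~\ref{lem:ibp} with constant $u,v$ gives $\E Q_e=\E Q_e^{(t)}$, so $\|\E Q_e\|_\op\leq\psi(\kappa)$. Hence $|\E W_\ell|\leq\psi(\kappa)^{|F|}$.
\end{proof}

We regard a vector field on $M$ as a family $X=(X_e)_{e\in F}$ of $\kk$-valued functions. The Levi-Civita connection is $\bar\nabla_{e',a}X_e=\nabla_{e',a}X_e+\frac12\mathbf 1_{e=e'}[T_a,X_e]$. Differentiating twice along the geodesic $(Q_ee^{tX_e})_e$ gives
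\begin{equation}\label{eq:hess}
\beta\Hess S(X,X)=\frac{\kappa\rho}D\sum_p\sum_{e,e'\in p\cap F}J_p(e,e').
\end{equation}
Here $\pm J_p(e,e')$ is the real part of the trace of the word $Q_p$, with $X_e$ and $X_{e'}$ inserted next to $Q_e^{\pm1}$ and $Q_{e'}^{\pm1}$. In particular, $|J_p(e,e')|\leq|X_e||X_{e'}|$. Put
\[
\mathcal E(X):=\|\bar\nabla X\|^2+\rho\|X\|^2-\beta\,\E\Hess S(X,X).
\]

\begin{definition}
A \emph{slab of height} $h\in\{1,2\}$ is the set of edges lying between two hyperplanes $\{x_d=j\}$ and $\{x_d=j+h\}$ and contained in neither. Edges in the $d$-th direction are \emph{vertical}, and the others are \emph{horizontal}. Slabs of height $h$ \emph{have gap} $\gamma$ if $\mathcal E(X)\geq\gamma\rho\|X\|^2$ for every such slab $F$, every $\omega$ and every smooth vector field $X$.
\end{definition}

\begin{theorem}\label{thm:gap-implies}
Suppose that $\kappa\leq\kappa_0$ and that slabs of height $h\in\{1,2\}$ have gap $\gamma>0$. Then there is $c=c(\gamma,\kappa_0,d)>0$ such that $|\langle W_\ell\rangle_\beta|\leq e^{-c\area(\ell)}$ for all rectangles with sides at most $L/2$.
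\end{theorem}

\begin{proof}
We first bound covariances in a slab $F$. Measure distance between edges by declaring them adjacent if they share a plaquette. Let $f_1,f_2$ be smooth real functions depending on sets of edges $F_1,F_2$ at distance at least $R$. Let $\mathcal L=\Delta+\beta\langle\nabla S,\nabla\,\cdot\,\rangle$, and solve $-\mathcal Lu=f_1-\E f_1$ on the compact connected manifold $M$. Then $\Cov(f_1,f_2)=\E\langle\nabla u,\nabla f_2\rangle$. The Bochner--Weitzenb\"ock formula says that
\[
\nabla f_1=\mathcal H\nabla u,\qquad\mathcal H:=\bar\nabla^*\bar\nabla+\rho-\beta\Hess S,
\]
where the adjoint is taken in $L^2(\mu_{F,\omega})$.

Choose $\alpha>0$ with $3\kappa_0(e^\alpha-1)\leq\gamma/2$. Let $w$ multiply the $e$-component of a vector field by $e^{\alpha\dist(e,F_1)}$. It commutes with $\bar\nabla^*\bar\nabla$, and $w\nabla f_1=\nabla f_1$. So for $X=w\nabla u$, \eqref{eq:hess} gives
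\[
\E\langle X,\nabla f_1\rangle=\E\langle wX,\mathcal Hw^{-1}X\rangle\geq\mathcal E(X)-3\kappa\rho(e^\alpha-1)\|X\|^2\geq\frac{\gamma\rho}2\|X\|^2 .
\]
Thus $\|X\|\leq2\|\nabla f_1\|/(\gamma\rho)$, and
\begin{equation}\label{eq:cov}
|\Cov(f_1,f_2)|\leq\frac2{\gamma\rho}e^{-\alpha R}\|\nabla f_1\|\|\nabla f_2\|.
\end{equation}

Now let $\ell$ have sides $R\geq R'$. By symmetry, we may take the sides of length $R'$ to be vertical. In a slab crossed by these sides, let $P$ and $P'$ be the upward holonomies along them, and define $\mathcal T(Y):=\E[PYP'^{-1}]$. Multiplying all the vertical edges in the lowest layer of the slab by $e^{2\pi i/n}$ preserves $\mu_{F,\omega}$, so $\E P=0$. Therefore $\langle Y',\mathcal TY\rangle=\E\langle Y'P',PY\rangle$ is a sum of covariances, one for each real coordinate of a matrix. We apply \eqref{eq:cov} to each and use Cauchy--Schwarz. Since $\sum_{e,a}|\nabla_{e,a}(PY)|^2=h\lambda|Y|^2$, and similarly for $Y'P'$, the result is
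\[
|\mathcal TY|\leq\frac{2h\lambda}{\gamma\rho}e^{-\alpha R}|Y|\leq\frac{12}\gamma e^{-\alpha R}|Y|.
\]

Finally, let $F$ be the union of $m=\lfloor R'/h\rfloor$ consecutive slabs crossed by $\ell$. No plaquette meets two of them, so they are independent. Thus $\E W_\ell=\tr(\mathcal T_1\cdots\mathcal T_m(Y)\,Y')$ for unitaries $Y,Y'$ determined by $\omega$. As $|Y||Y'|=N$, we get $|\langle W_\ell\rangle_\beta|\leq(12\gamma^{-1}e^{-\alpha R})^m$.

Fix $R_0\geq2$ with $12\gamma^{-1}\leq e^{\alpha R_0/2}$. If $R'\geq R_0$, the last bound is at most $e^{-\alpha RR'/6}$. Otherwise $RR'\leq R_0|\ell|$, and Corollary~\ref{cor:perimeter} applies.
\end{proof}

\section{Slab Mass Gap}\label{sec:gap}

Bounding the Hessian pointwise, as in \cite{CNS25b}, gives gap $1-2\kappa$ for slabs of height one. We improve on this by using the term $\|\bar\nabla X\|^2$.

\begin{prop}[Uniform mass gap for slabs]\label{prop:gap}
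\leavevmode
\begin{enumerate}
\item[(i)] If $d\geq3$ and $\kappa\leq5/8$, then slabs of height one have gap $1/100$.
\item[(ii)] For each $\kappa_0<3\sqrt3/2$ there is $d_0$, depending only on $\kappa_0$, such that slabs of height two have gap $1/2$ whenever $\kappa\leq\kappa_0$ and $d\geq d_0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $\beta\leq s\beta_G^*$ means $\kappa\leq s/2$. So Proposition~\ref{prop:gap} supplies the hypothesis of Theorem~\ref{thm:gap-implies}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}(i)]
A plaquette $p$ which meets the slab has exactly two free edges $e,e'$. Hence the off-diagonal terms of \eqref{eq:hess} contribute at most $\kappa\rho|X|^2$.

For a diagonal term, write $Q_{p,e}=BQ_{e'}^{-1}B'$, where $B,B'$ are unitary and do not depend on $Q_{e'}$. Then
\[
J_p(e,e)=\Re\Tr(Q_{p,e}X_e^2)=-\langle B'X_e,Q_{e'}B^*X_e\rangle .
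\]
Lemma~\ref{lem:ibp}, applied at the edge $e'$, gives
\[
|\E J_p(e,e)|\leq\sqrt{(1-t)^2+t^2\kappa^2}\,\|X_e\|^2+2t\,\delta_{e'}(X_e)\|X_e\|.
\]
For the last term, we use
\[
\frac{\kappa\rho}D\cdot2t\,\delta_{e'}(X_e)\|X_e\|\leq\lambda\,\delta_{e'}(X_e)^2+\frac{t^2\kappa^2\rho^2}{D^2\lambda}\|X_e\|^2 .
\]
Each ordered pair $(e,e')$ arises from at most one plaquette, and $\lambda\sum_{e\neq e'}\delta_{e'}(X_e)^2\leq\|\bar\nabla X\|^2$. Summing, we obtain the gap
\[
1-\kappa\Big(1+\sqrt{(1-t)^2+t^2\kappa^2}+\frac{t^2\kappa\rho}{D\lambda}\Big).
\]
Take $t=2/3$. Since $\kappa\leq5/8$, $\rho/\lambda\leq2/3$ and $D\geq4$, this is at least $1-\frac58\big(1+\frac{\sqrt{41}}{12}+\frac5{108}\big)>\frac1{100}$.
\end{proof}

For the rest of the section, $F$ is a slab of height two and $\kappa\leq\kappa_0<3\sqrt3/2$. Constants $C$ depend only on $\kappa_0$. We write $o(1)$ for quantities which tend to zero as $d\to\infty$, uniformly in $G,N,L,\omega,\kappa$ and in the edges and functions involved. Put
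\[
\|v\|_*^2:=\|v\|^2+\sum_{e\in F}\delta_e(v)^2 .
\]
Let $\nu(e,e')$ be the number of plaquettes containing both $e$ and $e'$. The product rule and \eqref{eq:Xi} give
\begin{equation}\label{eq:product}
\begin{split}
\delta_{e'}(Q_e^{\pm1}v),\ \delta_{e'}(vQ_e^{\pm1})&\leq\delta_{e'}(v)+\mathbf 1_{e=e'}\|v\|,\\
\delta_{e'}(\Xi_ev)&\leq\kappa\,\delta_{e'}(v)+\kappa D^{-1}\nu(e,e')\|v\|.
\end{split}
\end{equation}
Since $\sum_{e'}\nu(e,e')^2\leq D^2+3D$, each of these multiplications increases $\|\cdot\|_*$ by at most a factor $C$. The drift is not pointwise small, but it is small relative to this norm.

\begin{lemma}\label{lem:drift}
For all $e\in F$ and all smooth matrix-valued $v$, we have $\|\Xi_ev\|\leq o(1)\|v\|_*$.
\end{lemma}

\begin{proof}
Call a number $x>0$ \emph{admissible} if $\|\Xi_ev\|\leq x\|v\|+o(1)\|v\|_*$ for all horizontal $e\in F$ and all $v$. Certainly $\kappa_0$ is admissible. Fix an admissible $x$, and let $t=1/(1+x^2)$. By \eqref{eq:pyth}, \eqref{eq:psi} and \eqref{eq:product}, every horizontal $e'\in F$ satisfies
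\begin{equation}\label{eq:contract}
\|Q_{e'}^{(t)}v\|,\ \|(Q_{e'}^{(t)})^*v\|\leq\psi(x)\|v\|+o(1)\|v\|_* .
\end{equation}

Let $e\in F$ be arbitrary, and put $u=\Xi_ev$, so that $\|u\|_*\leq C\|v\|_*$. By \eqref{eq:Xi},
\begin{equation}\label{eq:u2}
\|u\|^2=\frac\kappa D\sum_{p\ni e}\sum_jc_j\,\E\langle u,V_jQ_{p,e}^{\epsilon_j}V_j^{-1}v\rangle .
\end{equation}
In each term, go through the horizontal free edges $e'\neq e$ of $p$ one at a time, and replace the factor $Q_{e'}$ or $Q_{e'}^*$ by $Q_{e'}^{(t)}$ or its adjoint.

To bound the cost of one replacement, absorb the other factors into $u$ and $v$ and apply \eqref{eq:ibp}. These factors depend on $Q_{e'}$ only through drifts $\Xi_{e''}$ with $e''\neq e'$, for which $\nu(e'',e')\leq1$. So by \eqref{eq:product}, the cost is at most
\[
C\big(\delta_{e'}(u)\|v\|+\|u\|\delta_{e'}(v)+D^{-1}\|u\|\|v\|\big).
\]
At most $3D$ edges $e'$ occur, each in only one plaquette $p\ni e$. By Cauchy--Schwarz, the replacements change the right side of \eqref{eq:u2} by at most $CD^{-1/2}\|v\|_*^2$ in total.

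If $e$ is horizontal, then $k=3$ factors were replaced in all but two of the $D$ plaquettes. If $e$ is vertical, then $k=1$ factor was replaced in every plaquette. Applying \eqref{eq:contract} $k$ times, we find $\|u\|^2\leq\kappa_0\psi(x)^k\|u\|\|v\|+o(1)\|v\|_*^2$, and hence
\begin{equation}\label{eq:recursion}
\|\Xi_ev\|\leq\kappa_0\psi(x)^k\|v\|+o(1)\|v\|_* .
\end{equation}
In particular, $\kappa_0\psi(x)^3$ is admissible. Now
\[
\frac{\kappa_0\psi(x)^3}{x}=\frac{\kappa_0x^2}{(1+x^2)^{3/2}}\leq\frac{2\kappa_0}{3\sqrt3}<1,
\]
so finitely many iterations show that any given $x>0$ is admissible. Thus \eqref{eq:recursion} holds for every fixed $x>0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}(ii)]
A plaquette $p$ which meets the slab has at least three free edges. So for each term of \eqref{eq:hess}, we can choose a free edge $e''\in p$ different from $e$ and $e'$. By cyclicity of the trace, $J_p(e,e')=\pm\langle u,Q_{e''}v\rangle$. Here $u$ and $v$ are $X_e$ and $X_{e'}$, in some order, multiplied on the left and right by edge variables of $p$ other than $Q_{e''}^{\pm1}$. Lemma~\ref{lem:ibp} with $t=1$, Lemma~\ref{lem:drift} and \eqref{eq:product} give
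\[
|\E J_p(e,e')|\leq o(1)\|X_e\|_*\|X_{e'}\|_*+\delta_{e''}(X_e)\|X_{e'}\|+\|X_e\|\delta_{e''}(X_{e'}).
\]
We bound each of the last two products by $\delta\|Y\|\leq D^{1/2}\delta^2+D^{-1/2}\|Y\|^2$. In the sum \eqref{eq:hess}, each $X_e$ occurs at most $8D$ times. Each $\delta_{e''}(X_e)$ occurs at most $8$ times, because $e$ and $e''$ determine $p$. Therefore
\[
|\beta\,\E\Hess S(X,X)|\leq o(1)\,\rho\sum_e\|X_e\|_*^2 .
\]
By the formula for $\bar\nabla$ and the identity $\sum_a|[T_a,X_e]|^2=4\rho|X_e|^2$,
\[
\lambda\sum_{e,e'}\delta_{e'}(X_e)^2\leq2\|\bar\nabla X\|^2+2\rho\|X\|^2 .
\]
Hence $\rho\sum_e\|X_e\|_*^2\leq3(\|\bar\nabla X\|^2+\rho\|X\|^2)$. It follows that $\mathcal E(X)\geq(1-o(1))(\|\bar\nabla X\|^2+\rho\|X\|^2)$.
\end{proof}

\section{Analyticity Implies Area Law}\label{sec:analytic-implies}

We turn to general loops. In the setting of Definition~\ref{def:model}, define for $z\in\CC$
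\[
Z_{F,\omega}(z):=\int_Me^{zS}dQ,\qquad\langle g\rangle_{F,\omega,z}:=\frac1{Z_{F,\omega}(z)}\int_Mg\,e^{zS}dQ .
\]

\begin{theorem}\label{thm:schwarz}
Let $\chi$ be a conformal map from a domain $\mathcal O\ni0$ onto the unit disc, with $\chi(0)=0$. Fix $F$ and $\ell$. Suppose that for every $\omega$ and every $z\in\mathcal O$, we have $Z_{F,\omega}(z)\neq0$ and $|\langle W_\ell\rangle_{F,\omega,z}|\leq A$. Then
\[
|\langle W_\ell\rangle_\beta|\leq A\,|\chi(\beta)|^{\area_F(\ell)}\qquad\text{for }\beta\in\mathcal O\cap[0,\infty).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:action}, $\int_MW_\ell S^jdQ$ is a linear combination of integrals of products $W_\ell\prod_{k=1}^j\Tr Q_{p_k}^{\epsilon_k}$ with $\epsilon_k=\pm1$. Let $\sigma$ be the $2$-chain $\sum_k\epsilon_kp_k$. For $e\in F$, the substitution $Q_e\mapsto e^{2\pi i/n}Q_e$ preserves $dQ$, and multiplies the product by $e^{2\pi i(\ell+\partial\sigma)(e)/n}$. So the integral vanishes unless $\partial(-\sigma)=\ell$ modulo $n$ on $F$, which forces $j\geq\area_F(\ell)$.

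Thus $\langle W_\ell\rangle_{F,\omega,z}$ vanishes at $z=0$ to order at least $\area_F(\ell)$. Apply the Schwarz lemma, and then average over $\omega$ at the real coupling $\beta$.
\end{proof}

We also check the assertion made after Definition~\ref{def:area}.

\begin{lemma}\label{lem:planar}
Let $\ell$ be a self-avoiding loop which fits in a square of side $L/2$ in the directions $i,j$, and which encloses $A$ plaquettes. Then $\area_i(\ell)=\area(\ell)=A$.
\end{lemma}

\begin{proof}
Clearly $\area_i(\ell)\leq\area(\ell)\leq A$. Take a chain as in the definition of $\area_i(\ell)$, and let $\sigma$ be its projection to the $(i,j)$-torus. Projection does not increase the size of the support. Let $\sigma_0$ be the enclosed region, oriented so that $\partial\sigma_0=\ell$.

The boundary of $\sigma-\sigma_0$ vanishes on edges in direction $i$. So $\sigma-\sigma_0$ is constant on each row of $L$ plaquettes in direction $j$. If the constant is zero, then $\sigma=\sigma_0$ on that row. If not, then $\sigma$ is nonzero on at least $L/2$ plaquettes of the row, while $\sigma_0$ is nonzero on at most $L/2$. Summing over rows gives $\area_i(\ell)\geq A$.
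\end{proof}

\section{Analyticity in the 't Hooft Regime}\label{sec:analytic}

\begin{prop}[Uniform analyticity]\label{prop:analytic}
For each $s\in(0,1)$ there is $\eta\in(0,s)$, depending only on $s$, with the following property. Let $m\in\{2,4\}$, suppose that no plaquette contains more than $m$ edges of $F$, and put $b:=2\beta_G^*/m$. If
\begin{equation}\label{eq:rectangle}
|\Re z|<sb,\qquad|\Im z|<\eta b,
\end{equation}
then $Z_{F,\omega}(z)\neq0$ and $|\langle W_\ell\rangle_{F,\omega,z}|\leq2^{|\ell|}$ for every $\omega$ and every loop $\ell$.
\end{prop}

We first deduce the remaining theorems.

\begin{proof}[Proof of Theorems~\ref{thm:loops} and \ref{thm:disc}]
Apply Proposition~\ref{prop:analytic} with $(1+s)/2$ in place of $s$. After division by $b$, the rectangle \eqref{eq:rectangle} depends only on $s$. So its conformal map satisfies $|\chi|\leq e^{-c}$ on $[0,sb]$, for some $c=c(s)>0$. Theorem~\ref{thm:schwarz} now gives \eqref{eq:loops1} when $F$ is the set of edges in direction $i$ and $m=2$. It gives \eqref{eq:loops2} when $F=E_\Lambda^+$ and $m=4$.

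In both cases $\psi(\kappa)\leq1/2$. So for simple $\ell$, Corollary~\ref{cor:perimeter} gives $|\langle W_\ell\rangle_\beta|^{3D+1}\leq2^{-|\ell|}$. Multiplying this with \eqref{eq:loops1} or \eqref{eq:loops2} removes the prefactor, and $3D+2\leq6d$.

Finally, take $s=1/2$ and $F=E_\Lambda^+$ in the proposition. Since $\beta_G^*\geq1/(32(d-1))$, the rectangle contains a disc $|z|<c_0/(d-1)$ with $c_0$ absolute. When $G=K$, there is no conditioning, and we have Theorem~\ref{thm:disc}. For every $G$, Theorem~\ref{thm:schwarz} in this disc gives
\[
|\langle W_\ell\rangle_\beta|\leq2^{|\ell|}\big((d-1)\beta/c_0\big)^{\area(\ell)},
\]
a bound which is trivial outside the disc. If $\ell$ is simple, each of its edges lies in a plaquette of any spanning chain, so $|\ell|\leq4\area(\ell)$. This gives \eqref{eq:loops3} with $C=16/c_0$.
\end{proof}

It remains to prove the proposition. Let $K_\CC$ be $\mathrm{SL}(N,\CC)$ or $\SO(N,\CC)$, and let $M_\CC:=\prod_{e\in F}\omega_eK_\CC$. Every element of $\omega_eK_\CC$ has a polar decomposition $Ve^H$, with $V\in\omega_eK$ and $H\in i\kk$. By a \emph{polynomial} we mean a polynomial in the entries of $Q_e$ and $Q_e^{-1}$, $e\in F$. Polynomials extend holomorphically to $M_\CC$. This applies to $W_\ell$, and to $S$ through the second formula in \eqref{eq:action}. Formula \eqref{eq:grad} remains valid on $M_\CC$. The operator
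\[
\mathcal L_zf:=\sum_{e\in F}\sum_a\big(\nabla_{e,a}^2f+z\,\nabla_{e,a}S\,\nabla_{e,a}f\big)
\]
acts on holomorphic functions on $M_\CC$, and $\int_M(\mathcal L_zf)e^{zS}dQ=0$.

The restoring force mentioned in the introduction is
\[
\Gamma(H):=\frac12\sum_a\big[T_a,\tanh(\tfrac12\ad H)T_a\big],\qquad H\in i\kk .
\]
Since $\ad H$ exchanges $\kk$ and $i\kk$, we have $\Gamma(H)\in i\kk$. The map $\Gamma$ commutes with conjugation by $K$. Conjugating by $e^{itH}$ shows that $\Gamma(H)$ commutes with $H$.

\begin{lemma}\label{lem:curv}
Let $f$ be holomorphic on $\omega_eK_\CC$. Suppose that $Ve^H$ maximizes $\Re f$ among the points with the same singular values. Then
\begin{equation}\label{eq:curv}
\Re\sum_a\nabla_{e,a}^2f(Ve^H)\leq\frac d{dt}\Big|_{t=0}\Re f\big(Ve^{H-t\Gamma(H)}\big).
\end{equation}
Moreover, $\|\Gamma(H)-\rho H\|_\op\leq N\|H\|_\op^3$ whenever $\|H\|_\op\leq1$.
\end{lemma}

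\begin{proof}
Put $A=\frac12\ad H$, and $\phi(X)=f(Ve^{H/2}e^Xe^{H/2})$ for $X\in\kk\oplus i\kk$. The tensor $\sum_aT_a\otimes T_a$ is invariant under conjugation by $K$, and hence by $K_\CC$. Therefore
\[
\sum_a\nabla_{e,a}^2f(Ve^H)=\sum_a\phi''(0)(e^AT_a,e^AT_a)=\sum_a\phi''(0)(T_a,T_a).
\]
As $A$ is self-adjoint, $\cosh A$ is an invertible map of $\kk$ to itself. Fix $a$, and put
\[
Y=(2\cosh A)^{-1}T_a\in\kk,\qquad Y_\pm=e^{\pm A}Y=\tfrac12\big(T_a\pm(\tanh A)T_a\big).
\]
The singular values are constant along the curve
\[
Ve^{tY}e^He^{tY}=Ve^{H/2}e^{tY_-}e^{tY_+}e^{H/2},\qquad t\in\mathbb R .
\]
We have $e^{tY_-}e^{tY_+}=\exp(tT_a+\frac{t^2}2[Y_-,Y_+]+O(t^3))$ and $[Y_-,Y_+]=\frac12[T_a,(\tanh A)T_a]$. The second derivative of $\Re f$ along the curve is nonpositive at $t=0$, so
\[
\Re\phi''(0)(T_a,T_a)\leq-\Re\phi'(0)\big(\tfrac12[T_a,(\tanh A)T_a]\big).
\]
Summing over $a$ gives \eqref{eq:curv}, because $\Gamma(H)$ commutes with $H$.

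For the second claim, expand $\tanh x=\sum_j\tau_jx^j$, and recall that $\sum_j|\tau_j|x^j=\tan x$. The linear term of $\Gamma(H)$ is $\frac14\sum_a[T_a,[H,T_a]]=\rho H$. In general, $A^jT_a$ is an average of terms $\pm H^kT_aH^{j-k}$. By Cauchy--Schwarz, $\|\sum_aT_aBT_a\|_\op\leq\lambda\|B\|_\op$ for any matrix $B$. Hence $\|\sum_a[T_a,A^jT_a]\|_\op\leq2\lambda\|H\|_\op^j$, and
\[
\|\Gamma(H)-\rho H\|_\op\leq\lambda\big(\tan\|H\|_\op-\|H\|_\op\big)\leq N\|H\|_\op^3 .\qedhere
\]
\end{proof}

We now define a compact neighborhood of $M$ in $M_\CC$. Given $s<1$, choose $\theta\in(0,1)$ with $(1+\theta)s<1$. Then choose $\varepsilon\in(0,\theta\log2)$, and finally $\eta\in(0,s)$, so small that
\begin{equation}\label{eq:choice}
(1+\theta)\cosh(4\varepsilon/\theta)(s+\eta/\varepsilon)+16\varepsilon^2/\theta^3<1 .
\end{equation}
Consider the unitarily invariant norm $\tn Y:=\theta\|Y\|_\op+(\tr Y^*Y)^{1/2}$. Since $|\tr Y|\leq(\tr Y^*Y)^{1/2}$, it satisfies
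\begin{equation}\label{eq:norm}
\theta\|Y\|_\op\leq\tn Y\leq2\|Y\|_\op,\qquad\tn{Y^\circ}\leq(1+\theta)\tn Y .
\end{equation}
The last inequality is the reason for not using the operator norm itself.

For an invertible matrix with polar decomposition $Ve^H$, put $r(Ve^H):=\tn H$. Then $r$ vanishes on unitaries, and
\begin{equation}\label{eq:r}
r(B^{-1})=r(B),\qquad r(BB')\leq r(B)+r(B').
\end{equation}
The second property follows from Horn's inequalities \cite{Hor50}. These say that the decreasing vector of logarithms of singular values of $BB'$ is majorized by the sum of the corresponding vectors for $B$ and $B'$. A permutation invariant norm is monotone under majorization, which gives \eqref{eq:r}. Let
\[
\Omega:=\{Q\in M_\CC:r(Q_e)\leq\varepsilon\text{ for all }e\in F\}.
\]
This set is compact, and on it $\|Q_e^{\pm1}\|_\op\leq e^{\varepsilon/\theta}\leq2$.

\begin{lemma}[Maximum principle]\label{lem:max}
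Let $z$ satisfy \eqref{eq:rectangle}, and let $f$ be holomorphic on $M_\CC$. If $Q$ maximizes $\Re f$ over $\Omega$, then $\Re\mathcal L_zf(Q)\leq0$.
\end{lemma}

\begin{proof}
Fix $e\in F$, and hold the other edges fixed. Write $Q_e=Ve^H$ and $Y=z\nabla_eS(Q)$, and consider the curve
\[
q(t):=Ve^{H-t\Gamma(H)}e^{tY}.
\]
By Lemma~\ref{lem:curv} and holomorphy, the real part of the $e$-term of $\mathcal L_zf(Q)$ is at most $\frac d{dt}\big|_{t=0}\Re f(q(t))$. So it suffices to show that $r(q(t))\leq\varepsilon$ for small $t\geq0$. This is clear if $\tn H<\varepsilon$, so assume that $\tn H=\varepsilon$.

Write $\Herm B=\frac12(B+B^*)$. Then $r(e^{tY})=t\tn{\Herm Y}+O(t^2)$. By \eqref{eq:r}, \eqref{eq:norm}, Lemma~\ref{lem:curv} and $N\leq8\rho$,
\begin{equation}\label{eq:rq}
r(q(t))\leq\varepsilon-t\rho\varepsilon+16t\rho(\varepsilon/\theta)^3+t\tn{\Herm Y}+O(t^2).
\end{equation}

For $p\ni e$, let $Q_{p,e}=V'e^{H'}$ be the polar decomposition. By \eqref{eq:r}, $\tn{H'}\leq m\varepsilon$. Since $(Q_{p,e}^{-1})^*=V'e^{-H'}$,
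\begin{align*}
\Herm\big(z(Q_{p,e}-Q_{p,e}^{-1})\big)&=\Herm\big(V'(ze^{H'}-\bar ze^{-H'})\big)\\
&=2\Herm\big(V'(\Re z\,\sinh H'+i\Im z\,\cosh H')\big).
\end{align*}
As $|\sinh x|\leq|x|\cosh x$, this matrix has $\tn\cdot$-norm at most
\[
2\cosh(4\varepsilon/\theta)\big(m\varepsilon|\Re z|+2|\Im z|\big).
\]
We insert this into \eqref{eq:grad}, and use \eqref{eq:norm}, \eqref{eq:rectangle} and $mNDb=\rho$, to get
\[
\tn{\Herm Y}\leq\rho(1+\theta)\cosh(4\varepsilon/\theta)(s\varepsilon+\eta).
\]
By \eqref{eq:choice}, the coefficient of $t$ in \eqref{eq:rq} is strictly negative.
\end{proof}

We will apply the maximum principle to solutions of a Poisson equation. The next lemma is qualitative, and the constants in its proof may depend on all the parameters.

\begin{lemma}\label{lem:poisson}
There is a set $\Sigma\subseteq\CC$ without accumulation points such that the following holds for $z\notin\Sigma$. For every polynomial $g$, there are a constant $c_g$ and a holomorphic function $f$ on $M_\CC$ with $\mathcal L_zf=g-c_g$.
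\end{lemma}

\begin{proof}
We work in $L^2(M,dQ)$, with norm $\|\cdot\|_2$ and Laplacian $\Delta=\mathcal L_0$. Let $P_j$ be the space of polynomials of degree at most $j$, and let $\Pi_j$ be the orthogonal projection onto $P_j^\perp$. On $P_0^\perp$ we have $\Pi_0\mathcal L_z\Delta^{-1}=I+zB$, where $B$ gains one derivative and is therefore compact. So $I+zB$ is invertible outside a set $\Sigma$ without accumulation points. For $z\notin\Sigma$, this gives $f$ in the Sobolev space $H^2(M)$ with $\mathcal L_zf=g-c_g$ on $M$.

The spaces $P_j$ are translation invariant, so $\Pi_j$ commutes with each $\nabla_{e,a}$. Also $\nabla_{e,a}S\in P_4$. Applying $\Pi_j$ to the equation, we get
\[
\|\Delta\Pi_jf\|_2\leq C\|\nabla\Pi_{j-4}f\|_2\qquad\text{for large }j .
\]
The left side is at least $\lambda_j^{1/2}\|\nabla\Pi_jf\|_2$, where $\lambda_j$ is the least eigenvalue of $-\Delta$ on $P_j^\perp$. Polynomials are dense, so $\lambda_j\to\infty$. It follows that the components $f_j\in P_j\cap P_{j-1}^\perp$ of $f$ decay faster than any exponential in $L^2$.

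Now let $Q\in M_\CC$ satisfy $\|Q_e^{\pm1}\|_\op\leq A$ for all $e$. Let $\pi$ be the representation of $K^F$ on $P_j$ by right translation, extended holomorphically to $K_\CC^F$. Each irreducible component of $\pi$ occurs in a tensor product of at most $j$ defining representations and their duals. Hence $\|\pi(\omega^{-1}Q)\|\leq A^j$. By translation invariance, evaluation at $\omega$ has norm $(\dim P_j)^{1/2}\leq C^j$ on $P_j$. Thus
\[
|f_j(Q)|=|(\pi(\omega^{-1}Q)f_j)(\omega)|\leq(CA)^j\|f_j\|_2 .
\]
So $\sum_jf_j$ converges locally uniformly on $M_\CC$. The equation extends from $M$ to its complexification $M_\CC$ by the identity theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Let $z$ satisfy \eqref{eq:rectangle}, and suppose for the moment that $z\notin\Sigma$ and $Z_{F,\omega}(z)\neq0$. Given a polynomial $g$, take $f$ from Lemma~\ref{lem:poisson}. Integrating the equation against $e^{zS}dQ$ shows that $c_g=\langle g\rangle_{F,\omega,z}$. Choose $\zeta\in\CC$ with $|\zeta|=1$ and $\zeta c_g=-|c_g|$. At a maximum point $Q$ of $\Re(\zeta f)$ on $\Omega$, Lemma~\ref{lem:max} gives $\Re(\zeta g(Q))+|c_g|\leq0$. Therefore
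\begin{equation}\label{eq:sup}
|\langle g\rangle_{F,\omega,z}|\leq\sup_\Omega|g| .
\end{equation}

Taking $g=S$, we see that the meromorphic function $Z_{F,\omega}'/Z_{F,\omega}$ is bounded on the rectangle \eqref{eq:rectangle} outside a discrete set. So it has no poles in the rectangle, which means that $Z_{F,\omega}$ has no zeros there. By continuity, \eqref{eq:sup} holds on the whole rectangle. Finally, $\sup_\Omega|W_\ell|\leq2^{|\ell|}$.
\end{proof}

\begin{thebibliography}{CNS25b}

\bibitem[AGS13]{AGS13} G.~Aarts, P.~Giudice and E.~Seiler. Localised distributions and criteria for correctness in complex Langevin dynamics. \emph{Ann. Physics} 337, 2013.

\bibitem[CDK21]{CDK21} Z.~Cai, X.~Dong and Y.~Kuang. On the validity of complex Langevin method for path integral computations. arXiv:2007.10198.

\bibitem[Cha19]{Cha19} S.~Chatterjee. Rigorous solution of strongly coupled $SO(N)$ lattice gauge theory in the large $N$ limit. \emph{Comm. Math. Phys.} 366:203--268, 2019.

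\bibitem[Cha21]{Cha21} S.~Chatterjee. A probabilistic mechanism for quark confinement. \emph{Comm. Math. Phys.} 385:1007--1039, 2021.

\bibitem[CNS25a]{CNS25a} S.~Cao, R.~Nissim and S.~Sheffield. Expanded regimes of area law for lattice Yang--Mills theories. arXiv:2505.16585.

\bibitem[CNS25b]{CNS25b} S.~Cao, R.~Nissim and S.~Sheffield. Dynamical approach to area law for lattice Yang--Mills. arXiv preprint, September 2025.

\bibitem[CT73]{CT73} J.~M.~Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34, 1973.

\bibitem[DF80]{DF80} B.~Durhuus and J.~Fr\"ohlich. A connection between $\nu$-dimensional Yang--Mills theory and $(\nu-1)$-dimensional, non-linear $\sigma$-models. \emph{Comm. Math. Phys.} 75:103--151, 1980.

\bibitem[DZ83]{DZ83} J.-M.~Drouffe and J.-B.~Zuber. Strong coupling and mean field methods in lattice gauge theories. \emph{Phys. Rep.} 102, 1983.

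\bibitem[Hor50]{Hor50} A.~Horn. On the singular values of a product of completely continuous operators. \emph{Proc. Nat. Acad. Sci. U.S.A.} 36, 1950.

\bibitem[HS94]{HS94} B.~Helffer and J.~Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74, 1994.

\bibitem[Jaf16]{Jaf16} J.~Jafarov. Wilson loop expectations in $SU(N)$ lattice gauge theory. arXiv:1610.03821.

\bibitem[Led01]{Led01} M.~Ledoux. Logarithmic Sobolev inequalities for unbounded spin systems revisited. In \emph{S\'eminaire de Probabilit\'es XXXV}. Springer, 2001.

\bibitem[Lem26]{Lem26} T.~Lemoine. The heat-kernel master field on $\Z^d$ at strong coupling. arXiv:2606.28945.

\bibitem[Nis25]{Nis25} R.~Nissim. $\U(N)$ lattice Yang--Mills in the 't~Hooft regime. arXiv:2510.22788.

\bibitem[OS78]{OS78} K.~Osterwalder and E.~Seiler. Gauge field theories on a lattice. \emph{Ann. Physics} 110:440--471, 1978.

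\bibitem[Par83]{Par83} G.~Parisi. On complex probabilities. \emph{Phys. Lett. B} 131, 1983.

\bibitem[Sei82]{Sei82} E.~Seiler. \emph{Gauge Theories as a Problem of Constructive Quantum Field Theory and Statistical Mechanics}. Lecture Notes in Physics 159. Springer, 1982.

\bibitem[SW99]{SW99} J.~Sj\"ostrand and W.-M.~Wang. Supersymmetric measures and maximum principles in the complex domain. Exponential decay of Green's functions. \emph{Ann. Sci. \'Ecole Norm. Sup.} 32, 1999.

\bibitem[SY82]{SY82} B.~Simon and L.~G.~Yaffe. Rigorous perimeter law upper bound on Wilson loops. \emph{Phys. Lett. B} 115, 1982.

\bibitem[SZZ23]{SZZ23} H.~Shen, R.~Zhu and X.~Zhu. A stochastic analysis approach to lattice Yang--Mills at strong coupling. \emph{Comm. Math. Phys.} 400:805--851, 2023.

\bibitem[Tom26]{Tom26} T.~S.~Tomar. Area law for three-dimensional $\U(1)$ lattice gauge theory with the Wilson action at every coupling. arXiv:2611.38488.

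\bibitem[Wil74]{Wil74} K.~G.~Wilson. Confinement of quarks. \emph{Phys. Rev. D} 10:2445, 1974.

\end{thebibliography}

\end{document}
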